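\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\fw}{\mathrm{forw}}
\newcommand{\bk}{\mathrm{back}}
\DeclareMathOperator{\Inv}{Inv}

\title{A Short Proof of the Existence of a Center Manifold\\ in a Practical Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Capi\'nski and Rold\'an on
existence and uniqueness of a center manifold in an explicit domain, for flows
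with a first integral. The hypotheses, the conclusion and the Lipschitz constants
are unchanged. The proof consists of one estimate for the difference of two orbits
and one application of the implicit function theorem in finite dimensions. It uses
no covering relations, no graph transform, and neither Brouwer's theorem nor
Wa\.zewski's principle.
\end{abstract}

\noindent\textbf{Key words.} center manifolds, cone conditions, boundary value
problems, continuation, restricted three-body problem.

\smallskip
\noindent\textbf{AMS subject classifications.} 37D10, 34C45, 34B15, 70F07.

\section{Introduction}

The classical center manifold theorem concerns an unspecified neighbourhood of an
equilibrium. For systems with a first integral, Capi\'nski and Rold\'an \cite{CR}
proved a version which concerns a given box, and whose hypotheses are inequalities
that a computer can check. They used it to validate the center manifold of the point
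$L_1$ in the planar Restricted Three Body Problem (RTBP). In this paper we give a
simpler proof of their theorem.

The object that the theorem describes is the following.

\begin{definition}
For a flow and a compact set $D$, the \emph{maximal invariant set} $\Inv(D)$
consists of the points whose orbits are defined and lie in $D$ for all $t\in\R$.
\end{definition}

The box $D$ has central, unstable and stable coordinates $(\theta,x,y)$. The theorem
says that, over a prescribed ball of values of $\theta$, the set $\Inv(D)$ is the
graph of a continuous function. This graph is the center manifold.

To find the point of the graph over $\theta_0$, we look for an orbit segment in $D$
with
\begin{equation}\label{eq:bvp}
\theta(0)=\theta_0,\qquad x(T)=0,\qquad y(-T)=0 .
\end{equation}
For $T=0$ the point $(\theta_0,0,0)$ is a solution. As $T$ grows, a solution could be
lost only by touching $\partial D$ or by becoming degenerate. The first is prevented
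by the integral and by the direction of the field on $\partial D$. The second is
prevented by an estimate, \eqref{eq:key} below, for the difference of two orbits.
Letting $T\to\infty$ yields a point of $\Inv(D)$, and turns the same estimate into
uniqueness and the Lipschitz bound.

We now compare this with earlier proofs. The proof in \cite{CR}, in the line of
\cite{Ca,CZ1,CS}, passes to a small time map and verifies covering and cone
conditions for it. It then shows that horizontal discs are mapped to horizontal
discs, by a homotopy argument which rests on invariance of domain. From the discs it
builds a center-stable and a center-unstable manifold, and it intersects the two by
Brouwer's theorem. The graph transform proof in \cite{CZ2} also goes through these
two manifolds, and gives smoothness under additional rate conditions.

The shortest earlier route that we know works directly with the flow. It goes back
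to Conley and was developed in \cite{McG,BJ,Jo}. Versions with explicit inequalities
on the vector field, which also give $C^1$ regularity, are due to Yang \cite{Ya} and
to Bernard, Kaloshin and Zhang \cite[Appendix A]{BKZ}. On this route Wa\.zewski's
principle provides orbits which stay in the box for positive times. This needs
continuity of the exit time and the fact that a ball does not retract onto its
boundary. Cones show that these orbits form a graph, the construction is repeated
for negative times, and the two graphs are intersected. Without rate conditions one
still obtains invariant sets, by intersection numbers \cite{CK} or by the Conley
index \cite{SC}, but these sets need not be graphs.

Our proof omits the topological theorem, the exit times, the two auxiliary manifolds
and their intersection. Beyond calculus and compactness it uses only the $C^1$
dependence of a flow on time and initial data, and the implicit function theorem.

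The ingredients are not new. The two quadratic forms, the block estimate for their
derivatives, and the idea of adding them to obtain a Lipschitz bound are taken from
\cite{CR}. For earlier uses of indefinite forms on differences of orbits see
\cite{Ch,Zg}. Prescribing the stable coordinate at the beginning of an orbit segment
and the unstable one at its end is Shilnikov's device \cite{Sh,De}, and it is used to
compute slow manifolds in \cite{GK}. Continuing solutions of a boundary value problem
inside a set whose boundary they cannot touch is the idea of bound sets \cite{GM},
which is applied to bounded solutions in \cite{AMT}. Continuation controlled by
quadratic forms is also familiar from forward-backward stochastic equations
\cite{Yo}. Our contribution is the observation that continuing \eqref{eq:bvp} in the
length $T$ proves the whole theorem of \cite{CR}.

Section \ref{sec:setup} contains the hypotheses and the statement (Theorem
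\ref{th:main}). In Section \ref{sec:cont} we construct the manifold for a flow which
satisfies isolation and cone conditions. In Section \ref{sec:proof} we derive these
conditions from the hypotheses, which completes the proof. Section \ref{sec:rtbp}
comments on the RTBP, and Section \ref{sec:closing} closes the paper.

\section{Setup}\label{sec:setup}

The setting is that of \cite[Section 2]{CR}. Let
\begin{equation}\label{eq:ode}
\mathbf{x}'=F(\mathbf{x})
\end{equation}
be an equation in $\R^n$ with flow $\Phi$, and let $H$ be a real function which is
constant along its solutions. Norms are Euclidean norms and the induced operator
norms.

\subsection{Aligned coordinates}

Let $n=c+u+s$, and write $\bar B_k^r$ for the closed ball of radius $r$ about the
origin of $\R^k$. Let $\phi$ be a diffeomorphism, defined on an open neighbourhood
$U$ of a compact set $D$, such that
\[
\phi(D)=D_\phi=\bar B_c^R\times\bar B_u^r\times\bar B_s^r .
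\]
In the new coordinates points are written as $p=(\theta,x,y)$, and
$\pi_\theta,\pi_x,\pi_y,\pi_{x,y}$ denote the projections. The vector field becomes
\[
F^\phi(p)=D\phi(\phi^{-1}(p))\,F(\phi^{-1}(p)).
\]
The paper \cite{CR} works with smooth flows, and we need $F^\phi$ to be $C^1$. The
condition on the integral is that, for some $h\in\R$ and $v>0$,
\begin{equation}\label{eq:energy}
H\big(\phi^{-1}(\bar B_c^{R-v}\times\bar B_u^r\times\bar B_s^r)\big)<h<
H\big(\phi^{-1}(\partial\bar B_c^{R}\times\bar B_u^r\times\bar B_s^r)\big).
\end{equation}

\subsection{Local bounds and the statement of the main theorem}

Fix positive constants $\gamma,\alpha_h,\alpha_v,\beta_h,\beta_v,\rho$ such that
\begin{equation}\label{eq:const}
m:=\min(\alpha_h-\alpha_v,\ \beta_v-\beta_h)>0,\qquad
\eta:=\rho-r\sqrt{\max(\alpha_h,\beta_v)/\gamma}>0 .
\end{equation}
The subscripts $h$ and $v$ are labels, unrelated to the numbers in \eqref{eq:energy}.
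For $p\in\bar B_c^R\times\{0\}\times\{0\}$ consider the convex set
\[
N_p=\{q\in D_\phi:\ \|\pi_\theta(q-p)\|\le\rho\}.
\]
Let $[dF^\phi(N_p)]$ be the set of matrices whose $(i,j)$ entry lies, for all $i,j$,
between the infimum and the supremum of $\partial_jF^\phi_i$ over $N_p$. Let
$\delta^u,\delta^s,c^u,c^s,\eps_c,\eps_m,\eps_u,\eps_s$ be real numbers such that
every matrix
\begin{equation}\label{eq:M}
M=\begin{pmatrix} C&e_c&\tilde e_c\\ e_m&A&e_u\\ \tilde e_m&e_s&B\end{pmatrix}
\in[dF^\phi(N_p)]
\end{equation}
satisfies, for all vectors $\theta,x,y$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
x^TAx\ge\delta^u\|x\|^2,\qquad y^TBy\le-\delta^s\|y\|^2,\qquad
c^s\|\theta\|^2\le\theta^TC\theta\le c^u\|\theta\|^2,\\
\|e_c\|,\|\tilde e_c\|\le\eps_c,\qquad \|e_m\|,\|\tilde e_m\|\le\eps_m,\qquad
\|e_u\|\le\eps_u,\qquad\|e_s\|\le\eps_s .
\end{gathered}
\end{equation}
These numbers may depend on $p$ in an arbitrary way. For $i\in\{h,v\}$ put
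\begin{gather*}
\sigma_c^i=\eps_c+\frac{\alpha_i+\beta_i}{2\gamma}\,\eps_m,\\
\sigma_u^i=\frac12\Big(\eps_m+\eps_u+\frac{\gamma\eps_c+\beta_i\eps_s}{\alpha_i}\Big),
\qquad
\sigma_s^i=\frac12\Big(\eps_m+\eps_s+\frac{\gamma\eps_c+\alpha_i\eps_u}{\beta_i}\Big).
\end{gather*}
In this notation the six rates of \cite{CR} are
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_c^\fw&=c^u+\sigma_c^h,&\qquad \kappa_u^\fw&=\delta^u-\sigma_u^h,&\qquad
\kappa_s^\fw&=-\delta^s+\sigma_s^h,\\
\kappa_c^\bk&=c^s-\sigma_c^v,& \kappa_u^\bk&=\delta^u-\sigma_u^v,&
\kappa_s^\bk&=-\delta^s+\sigma_s^v .
\end{aligned}
\end{equation}

\begin{theorem}[Main Theorem of \cite{CR}]\label{th:main}
Assume \eqref{eq:energy}. Assume that for each
$p\in\bar B_c^R\times\{0\}\times\{0\}$ the constants attached to $N_p$ satisfy
\begin{align}
\max(0,\kappa_c^\fw,\kappa_s^\fw)&<\kappa_u^\fw,\label{eq:as-forw}\\
\min(0,\kappa_c^\bk,\kappa_u^\bk)&>\kappa_s^\bk,\label{eq:as-back}
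\end{align}
and that there are $E_u,E_s>0$ such that, for all $q\in N_p$ with $\pi_{x,y}q=0$,
\begin{equation}\label{eq:as-E}
\|\pi_xF^\phi(q)\|<rE_u,\quad \|\pi_yF^\phi(q)\|<rE_s,\quad
E_u+\eps_u<\delta^u,\quad E_s+\eps_s<\delta^s .
\end{equation}
Then there is a continuous map $\chi:\bar B_c^{R-v}\to D_\phi$ with the following
properties.
\begin{enumerate}
\item For every $\theta\in\bar B_c^{R-v}$ we have $\pi_\theta\chi(\theta)=\theta$ and
$\phi^{-1}(\chi(\theta))\in\Inv(D)$.
\item Every point of
$\Inv(D)\cap\phi^{-1}(\bar B_c^{R-v}\times\bar B_u^r\times\bar B_s^r)$ equals
$\phi^{-1}(\chi(\theta))$ for some $\theta\in\bar B_c^{R-v}$.
\end{enumerate}
Moreover, $\pi_{x,y}\chi$ is Lipschitz with constant $L_c=\sqrt{2\gamma/m}$.
\end{theorem}

\begin{remark}
In \cite{CR} the bounds \eqref{eq:bounds} are strict and $D$ contains an equilibrium.
Neither fact is needed here.
\end{remark}

\section{Continuation approach to center manifolds for flows}\label{sec:cont}

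In this section $f$ is a $C^1$ vector field on $\R^n$ with compact support. Its flow
$\Psi$ is therefore defined and $C^1$ on $\R\times\R^n$. By a solution we mean a
solution of $p'=f(p)$.

\begin{definition}
The field $f$ satisfies \emph{isolation conditions} if
\begin{enumerate}
\item[(I1)] $x^T\pi_xf(p)>0$ at every $p=(\theta,x,y)\in D_\phi$ with $\|x\|=r$;
\item[(I2)] $y^T\pi_yf(p)<0$ at every $p=(\theta,x,y)\in D_\phi$ with $\|y\|=r$;
\item[(I3)] no orbit segment contained in $D_\phi$ meets both
$\{\|\theta\|\le R-v\}$ and $\{\|\theta\|=R\}$.
\end{enumerate}
\end{definition}

The second definition uses the quadratic forms
\begin{align*}
Q_h(\theta,x,y)&=-\gamma\|\theta\|^2+\alpha_h\|x\|^2-\beta_h\|y\|^2,\\
Q_v(\theta,x,y)&=-\gamma\|\theta\|^2-\alpha_v\|x\|^2+\beta_v\|y\|^2 .
\end{align*}

\begin{definition}
The field $f$ satisfies \emph{cone conditions} with rate $\kappa>0$ if the difference
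$w=p_1-p_2$ of any two solutions obeys, whenever both are in $D_\phi$,
\begin{align}
Q_h(w)>0\quad&\Longrightarrow\quad\phantom{-}\tfrac{d}{dt}Q_h(w)\ge2\kappa\,Q_h(w),
\label{eq:cone-h}\\
Q_v(w)>0\quad&\Longrightarrow\quad-\tfrac{d}{dt}Q_v(w)\ge2\kappa\,Q_v(w).
\label{eq:cone-v}
\end{align}
\end{definition}

The first lemma bounds the difference of two solutions at time zero by the three
quantities which are prescribed in \eqref{eq:bvp}.

\begin{lemma}\label{lem:key}
Assume cone conditions. If two solutions lie in $D_\phi$ for $|t|\le T$, then their
difference $w$ satisfies
\begin{equation}\label{eq:key}
m\|\pi_{x,y}w(0)\|^2\le2\gamma\|\pi_\theta w(0)\|^2
+e^{-2\kappa T}\big(\alpha_h\|\pi_xw(T)\|^2+\beta_v\|\pi_yw(-T)\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cone-h}, the function $g(t)=e^{-2\kappa t}Q_h(w(t))$ on $[0,T]$ has
$g'\ge0$ wherever $g>0$. If $g(0)>0$, then $g$ can have no first zero, and so
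$g(0)\le g(T)$. This gives
\begin{equation}\label{eq:half}
Q_h(w(0))\le e^{-2\kappa T}\alpha_h\|\pi_xw(T)\|^2,
\end{equation}
which is also true if $g(0)\le0$. The same argument for $e^{-2\kappa t}Q_v(w(-t))$
gives
\[
Q_v(w(0))\le e^{-2\kappa T}\beta_v\|\pi_yw(-T)\|^2 .
\]
Add the two inequalities and use
$Q_h(w)+Q_v(w)\ge m\|\pi_{x,y}w\|^2-2\gamma\|\pi_\theta w\|^2$.
\end{proof}

The second lemma takes the place of all the topological arguments.

\begin{lemma}\label{lem:bvp}
Assume isolation and cone conditions. For every $\theta_0\in\bar B_c^{R-v}$ and every
$T\ge0$ there is a solution which satisfies \eqref{eq:bvp} and lies in $D_\phi$ for
$|t|\le T$.
\end{lemma}

\begin{proof}
For $z\in\R^{u+s}$ write $p_z(t)=\Psi(t,(\theta_0,z))$, and put
\[
S(T,z)=\{p_z(\lambda T):|\lambda|\le1\},\qquad
G(T,z)=\big(\pi_xp_z(T),\ \pi_yp_z(-T)\big)\in\R^{u+s}.
\]
The map $G$ is $C^1$. Let $J$ be the set of those $T\ge0$ for which there is a $z$ with
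\begin{equation}\label{eq:J}
S(T,z)\subset D_\phi\qquad\text{and}\qquad G(T,z)=0 .
\end{equation}
Taking $z=0$ shows that $0\in J$. The set $J$ is closed, because \eqref{eq:J} is a
closed condition on $(T,z)$ which confines $z$ to the compact set
$\bar B_u^r\times\bar B_s^r$. It remains to prove that $J$ is open in $[0,\infty)$.
Let $(T,z_0)$ satisfy \eqref{eq:J}, and write $p_{z_0}(t)=(\theta(t),x(t),y(t))$.

\emph{The segment $S(T,z_0)$ lies in the interior of $D_\phi$.} Let $|t|\le T$. By
(I3), $\|\theta(t)\|<R$. If $\|x(t)\|=r$, then $t<T$ because $x(T)=0$, and by (I1) the
solution is outside $D_\phi$ just after time $t$. If $\|y(t)\|=r$, then $t>-T$ because
$y(-T)=0$, and by (I2) the solution is outside $D_\phi$ just before time $t$. Both
cases contradict \eqref{eq:J}. Since the segment is compact, it follows that
$S(T',z)\subset D_\phi$ for all $(T',z)$ near $(T,z_0)$.

\emph{The square matrix $\partial_zG(T,z_0)$ is invertible.} For $z$ near $z_0$ we may
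now apply \eqref{eq:key} to $w=p_z-p_{z_0}$. As $\pi_\theta w(0)=0$, we obtain
\[
m\|z-z_0\|^2\le\max(\alpha_h,\beta_v)\,\|G(T,z)-G(T,z_0)\|^2 .
\]
Hence $\partial_zG(T,z_0)$ has trivial kernel.

By the implicit function theorem, for $T'$ near $T$ there is a $z(T')$ with
$G(T',z(T'))=0$, and $z(T')\to z_0$ as $T'\to T$. Thus every $T'\ge0$ close to $T$
belongs to $J$. We conclude that $J=[0,\infty)$.
\end{proof}

The manifold is obtained by letting $T\to\infty$ in the two lemmas.

\begin{theorem}\label{th:flows}
Assume isolation and cone conditions. For each $\theta\in\bar B_c^{R-v}$ there is
exactly one point $\chi(\theta)\in\Inv(D_\phi)$ with $\pi_\theta\chi(\theta)=\theta$.
The map $\pi_{x,y}\chi$ is Lipschitz with constant $\sqrt{2\gamma/m}$.
\end{theorem}

\begin{proof}
For $k=1,2,\dots$, Lemma \ref{lem:bvp} gives a point $q_k\in D_\phi$ with
$\pi_\theta q_k=\theta$ whose orbit lies in $D_\phi$ for $|t|\le k$. Since $D_\phi$ is
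compact and $\Psi$ is continuous, a subsequence converges to a point of $\Inv(D_\phi)$
over $\theta$.

If $q,\tilde q\in\Inv(D_\phi)$, then \eqref{eq:key} holds for their orbits with every
$T$, and the bracket in it is at most $4r^2(\alpha_h+\beta_v)$. Letting $T\to\infty$
gives
\[
m\|\pi_{x,y}(q-\tilde q)\|^2\le2\gamma\|\pi_\theta(q-\tilde q)\|^2 .
\]
This proves both uniqueness and the Lipschitz bound.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

From now on the hypotheses of Theorem \ref{th:main} are in force. Let $f$ be the
product of $F^\phi$ and a smooth function which equals $1$ near $D_\phi$ and has
compact support in $\phi(U)$, extended by zero. The orbit segments of $f$ contained in
$D_\phi$ are exactly the images under $\phi$ of the orbit segments of \eqref{eq:ode}
contained in $D$.

We have to check isolation and cone conditions for $f$. Both checks use the mean value
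formula: since $N_p$ is convex, for $q_1,q_2\in N_p$ we have
\begin{equation}\label{eq:mv}
f(q_1)-f(q_2)=M(q_1-q_2),\qquad
M=\int_0^1df\big(q_2+\lambda(q_1-q_2)\big)\,d\lambda\in[dF^\phi(N_p)].
\end{equation}
The blocks of $M$ are named as in \eqref{eq:M}.

\begin{lemma}\label{lem:isol}
The field $f$ satisfies isolation conditions.
\end{lemma}

\begin{proof}
Let $q=(\theta,x,y)\in D_\phi$ and $p=(\theta,0,0)$. Both points lie in $N_p$. By
\eqref{eq:mv}, \eqref{eq:bounds} and \eqref{eq:as-E},
\begin{align*}
x^T\pi_xf(q)&=x^T\big(\pi_xf(p)+Ax+e_uy\big)\ge r^2(\delta^u-E_u-\eps_u)>0
&&\text{if }\|x\|=r,\\
y^T\pi_yf(q)&=y^T\big(\pi_yf(p)+e_sx+By\big)\le r^2(E_s+\eps_s-\delta^s)<0
&&\text{if }\|y\|=r .
\end{align*}
These are (I1) and (I2). Condition (I3) follows from \eqref{eq:energy}, because
$H\circ\phi^{-1}$ is constant on each orbit segment in $D_\phi$.
\end{proof}

\begin{lemma}\label{lem:cone}
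The field $f$ satisfies cone conditions.
\end{lemma}

\begin{proof}
Choose a finite subset $P$ of $\bar B_c^R\times\{0\}\times\{0\}$ which is $\eta$-dense
in it, with $\eta$ from \eqref{eq:const}. Let $\kappa>0$ be the least of the numbers
$\kappa_u^\fw$ and $-\kappa_s^\bk$ attached to the sets $N_p$ with $p\in P$.

Suppose that at some time two solutions are at $q_1,q_2\in D_\phi$, and that
$w=q_1-q_2=(\theta,x,y)$ has $Q_h(w)>0$ or $Q_v(w)>0$. Since $\|x\|,\|y\|\le2r$, we get
$\gamma\|\theta\|^2\le4r^2\max(\alpha_h,\beta_v)$, that is,
$\|\theta\|/2\le\rho-\eta$. So $\pi_\theta q_1$ and $\pi_\theta q_2$ are within
$\rho-\eta$ of their midpoint, and hence $q_1,q_2\in N_p$ for some $p\in P$.

By \eqref{eq:mv} we have $w'=Mw$ at this time. For $i\in\{h,v\}$, the off-diagonal
blocks of $M$ contribute to $\frac12\frac{d}{dt}Q_i(w)$ a term of absolute value at most
\[
(\gamma\eps_c+\alpha_i\eps_m)\|\theta\|\|x\|
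+(\gamma\eps_c+\beta_i\eps_m)\|\theta\|\|y\|
+(\alpha_i\eps_u+\beta_i\eps_s)\|x\|\|y\| .
\]
By $ab\le(a^2+b^2)/2$ this does not exceed
$\gamma\sigma_c^i\|\theta\|^2+\alpha_i\sigma_u^i\|x\|^2+\beta_i\sigma_s^i\|y\|^2$.
Estimating the diagonal blocks by \eqref{eq:bounds} and using \eqref{eq:kappa}, we find
\begin{align*}
\tfrac12\tfrac{d}{dt}Q_h(w)
&\ge-\gamma\kappa_c^\fw\|\theta\|^2+\alpha_h\kappa_u^\fw\|x\|^2
-\beta_h\kappa_s^\fw\|y\|^2\ \ge\ \kappa_u^\fw\,Q_h(w),\\
-\tfrac12\tfrac{d}{dt}Q_v(w)
&\ge\phantom{-}\gamma\kappa_c^\bk\|\theta\|^2+\alpha_v\kappa_u^\bk\|x\|^2
-\beta_v\kappa_s^\bk\|y\|^2\ \ge\ -\kappa_s^\bk\,Q_v(w).
\end{align*}
The last inequalities in the two lines follow from \eqref{eq:as-forw} and
\eqref{eq:as-back}. By the choice of $\kappa$ they imply \eqref{eq:cone-h} and
\eqref{eq:cone-v}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{lem:isol} and \ref{lem:cone}, Theorem \ref{th:flows} applies to $f$.
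Since $\Inv(D_\phi)=\phi(\Inv(D))$, the map $\chi$ which it provides has all the
stated properties.
\end{proof}

The center-stable and center-unstable manifolds were not needed above. In \cite{CR}
they are a by-product of the proof, so we show that they follow from our argument too,
with the same constants.

\begin{corollary}\label{cor:wcs}
For each $(\theta,y)\in\bar B_c^{R-v}\times\bar B_s^r$ there is exactly one
$x=w^{cs}(\theta,y)$ for which the forward orbit of $(\theta,x,y)$ lies in $D_\phi$.
For each $(\theta,x)\in\bar B_c^{R-v}\times\bar B_u^r$ there is exactly one
$y=w^{cu}(\theta,x)$ for which the backward orbit of $(\theta,x,y)$ lies in $D_\phi$.
The maps $w^{cs}$ and $w^{cu}$ have Lipschitz constants
\[
L_s=\sqrt{\max(\gamma,\beta_h)/\alpha_h}\qquad\text{and}\qquad
L_u=\sqrt{\max(\gamma,\alpha_v)/\beta_v}.
\]
\end{corollary}

\begin{proof}
Inequality \eqref{eq:half} only requires the two solutions to lie in $D_\phi$ on
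$[0,T]$. For two forward orbits in $D_\phi$ it gives $Q_h(w(0))\le0$ as $T\to\infty$.
This proves uniqueness and the bound $L_s$.

For existence, first let $\|y\|<r$. Repeat the proof of Lemma \ref{lem:bvp} with
$z\in\R^u$ and
\[
p_z(t)=\Psi(t,(\theta,z,y)),\qquad S(T,z)=\{p_z(\lambda T):0\le\lambda\le1\},\qquad
G(T,z)=\pi_xp_z(T).
\]
In the first step $\|y\|<r$ replaces the condition $y(-T)=0$. In the second step
\eqref{eq:half} gives $\|z-z_0\|\le\|G(T,z)-G(T,z_0)\|$. A limit point of the initial
values as $T\to\infty$ has its forward orbit in $D_\phi$. The points with this property
form a compact set, so the case $\|y\|=r$ follows by a further limit. For $w^{cu}$,
reverse time and exchange $x$ with $y$ and $Q_h$ with $Q_v$.
\end{proof}

\begin{remark}\label{rem:rate}
The construction comes with an error bound. Let $p_T$ be a solution given by Lemma
\ref{lem:bvp}. It is unique by \eqref{eq:key}. Applying \eqref{eq:key} to $p_T$ and
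the orbit of $\chi(\theta_0)$ gives
\[
\|p_T(0)-\chi(\theta_0)\|\le r\sqrt{(\alpha_h+\beta_v)/m}\;e^{-\kappa T}.
\]
\end{remark}

\section{The center manifold around $L_1$ in the RTBP}\label{sec:rtbp}

In \cite[Section 5]{CR} the hypotheses of Theorem \ref{th:main} are verified in
interval arithmetic for the Sun--Earth problem. There $\phi$ comes from a normal form
of order four, $c=2$, $u=s=1$, and
\[
R=\sqrt{0.031},\quad R-v=\sqrt{0.030},\quad r=5\cdot10^{-4},\quad
\alpha_h=\beta_v=2,\quad\alpha_v=\beta_h=\gamma=1 .
\]
We have not repeated that computation, and it plays no part in the proof above. Since
our hypotheses are the same, it can be combined with our proof without any change. The
bounds reported in \cite{CR} hold on all of $D_\phi$ and give
$\kappa_u^\fw>2.28$ and $\kappa_s^\bk<-2.28$. With these values, Remark \ref{rem:rate}
shows that $p_T(0)$ lies within $10^{-3}e^{-2.28\,T}$ of the point $\chi(\theta_0)$ of
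the center manifold.

\section{Closing remarks}\label{sec:closing}

Each hypothesis of Theorem \ref{th:main} has one role in the proof. Conditions
\eqref{eq:energy} and \eqref{eq:as-E} keep the solutions of \eqref{eq:bvp} away from
the boundary of the box. Conditions \eqref{eq:as-forw} and \eqref{eq:as-back} give the
estimate \eqref{eq:key}. Topological tools can be dispensed with because this estimate,
which is needed for uniqueness in any case, also makes \eqref{eq:bvp} nondegenerate.

The first integral enters only through (I3), so any other mechanism which confines the
central coordinate would serve as well. Like the theorem of \cite{CR}, our result gives
a Lipschitz manifold. For higher regularity in related settings we refer to
\cite{Ya,BKZ,CZ2}.

\end{document}
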